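\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[numbers,sort&compress]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\ee}{\varepsilon}
\newcommand{\eeP}{\varepsilon_{\mathrm{P}}}
\newcommand{\eeV}{\varepsilon_{\mathrm{V}}}
\newcommand{\eeS}{\varepsilon_{\mathrm{S}}}
\newcommand{\eetil}{\tilde{\varepsilon}}
\newcommand{\uc}{\tilde{C}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\ApproxUnion}{\textup{\textsc{ApproxUnion}}}
\newcommand{\PointQuery}{\textup{\textsc{PointQuery}}}
\newcommand{\VolumeQuery}{\textup{\textsc{VolumeQuery}}}
\newcommand{\SampleQuery}{\textup{\textsc{SampleQuery}}}

\begin{document}

\title{Approximating the volume of unions:\\ a proof by double counting}
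\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the self-adjusting coverage algorithm of Karp, Luby and Madras,
which approximates the volume of a union of $n$ bodies with $\Oh(n/\ee^2)$
membership, volume and sampling queries. Bringmann and Friedrich proved that it
still works when all three queries are answered only approximately. We give a
short, self-contained proof of their theorem, with the same algorithm and the
same constants. We count in two ways how often the algorithm tests a point
against the body it was drawn from. This equates two sums of coin flips, and
Chebyshev's inequality does the rest. The proof also shows that the algorithm
tolerates larger oracle errors than the original analysis allows.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Suppose that we can measure, sample and test membership in each of $n$ bodies in
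$\mathbb{R}^d$. How many such queries does it take to estimate the volume of
their union? For axis-parallel boxes, computing this volume is Klee's measure
problem~\citep{Klee77}, which is \#P-hard when $d$ is part of the
input~\citep{BF10}. The best-known discrete version is counting the satisfying
assignments of a DNF formula.

In 1983, \citet{KL83} gave a fully polynomial-time randomized approximation
scheme (FPRAS) for the discrete problem. \citet{KLM89} reduced the number of
queries to $\Oh(n/\ee^2)$ with their self-adjusting coverage algorithm.
\citet{BF10} carried this algorithm over to geometric bodies and allowed errors
in all three oracles, as is needed for convex bodies. The bound $\Oh(n/\ee^2)$ is
optimal by a result of \citet{BLNRW24}. There are also algorithms for
streams~\citep{MVC21} and other algorithms for inexact
oracles~\citep{FGZ18,BBBCCS26}.

The self-adjusting algorithm repeatedly samples a point and waits until a
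randomly chosen body contains it. The known analysis studies these waiting
times, which are mixtures of geometric random variables. It bounds their moment
generating function for positive and for negative arguments, derives two tail
bounds for their sums, and turns these into bounds on the number of samples.
Bringmann and Friedrich adapt the first two steps from Lemmas~7 and~9 and
Corollaries~8 and~10 of~\citep{KLM89}, with an additional error factor for every
sample. The recent treatment of exact oracles by \citet[Appendix~C]{BRSL26} also
relies on the analysis in~\citep{KLM89}. \citet{BHS26} obtain a short
correctness proof for a different DNF counter, which explicitly generates one
biased coin flip per sample. Their bound on its expected work has an additional
logarithmic factor.

\subsection*{Our results}

We prove the main theorem of Bringmann and Friedrich~\citep[Theorem~2]{BF10}
without analyzing any waiting time. Call a membership test \emph{lucky} if the
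tested body is the one from which the current point was sampled. With exact
oracles, the lucky tests can be counted in two ways.
\begin{itemize}
\item Every test is lucky with probability $1/n$. So $T$ tests contain about
      $T/n$ lucky ones.
\item The wait for a point ends in a lucky test with probability $U/V$, where
      $U$ is the volume of the union and $V$ is the sum of the volumes. So $M$
      completed waits contain about $MU/V$ lucky tests.
\end{itemize}
Equating the two counts gives $U\approx TV/(nM)$, and this is the output of the
algorithm. Section~\ref{sec:analysis} makes the argument rigorous using only
Chebyshev's inequality.

Oracle errors change the bias of the second coin and nothing else, so we pay for
them once instead of once per sample. As a result, volume and sampling errors of
order $\ee$ suffice, where \citep{BF10} requires order $\ee^2/n$
(Corollary~\ref{cor:errors}).

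A coin of bias $U/V$ is the basic device of \citet{KL83}, and it is also used
in~\citep{KLM89,BHS26}. Comparing the random number of samples with a fixed
number is standard as well~\citep{KLM89,BF10,BHS26}. Our contribution is the
double counting identity~\eqref{eq:count} and the analysis based on it, which we
have not seen elsewhere.

\section{Estimating the volume of a union}
\label{sec:union}

In this section we first recall the oracles and the algorithm, and then state and
prove the approximation guarantee.

\subsection{The oracles and the algorithm}
\label{sec:algorithm}

Let $B_1,\dots,B_n\subset\mathbb{R}^d$ be measurable sets of positive finite
volume, let $U:=\vol(\bigcup_i B_i)$, and write $[n]:=\{1,\dots,n\}$. The bodies
are given by three oracles with errors $0\le\eeP,\eeV,\eeS<1$.
\begin{itemize}
\item $\PointQuery(x,B_i)$ tells whether $x\in B_i'$, where $B_i'$ is a fixed
      measurable set with $\vol(B_i\,\triangle\,B_i')\le\eeP\vol(B_i)$.
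\item $\VolumeQuery(B_i)$ yields a number $V_i'$ with
      $|V_i'/\vol(B_i)-1|\le\eeV$.
\item $\SampleQuery(B_i)$ yields a fresh independent point of $B_i'$, whose
      density $f_i$ satisfies $|f_i(x)\vol(B_i')-1|\le\eeS$ for all
      $x\in B_i'$.\footnote{The introduction of~\citep{BF10} writes this
      condition as $|f_i(x)-1/\vol(B_i')|<\eeS$, but the proof there uses the
      relative form, in its bound on $\Pr[x\in R_k]$. The absolute form implies
      the relative one if $\vol(B_i')\le1$. For large bodies it is too weak for
      the theorem to hold: if $B_1=[0,2L]$ and $B_2=[L,3L]$ are both sampled
      uniformly from $[L,2L]$, the absolute error is only $1/(2L)$, yet the
      algorithm returns at most $2L$ while $U=3L$.}
\end{itemize}

Algorithm~\ref{alg} is the algorithm \ApproxUnion{} of~\citep{BF10}, written
with a single loop. It makes $n$ volume queries, $N:=\lceil T\rceil$ point
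queries and at most $N+1$ sample queries. If it ends with $M=0$, we set
$\tilde U:=\infty$, which counts as a failure.

\begin{algorithm}[t]
\caption{\ApproxUnion{} with budget $T>0$.}
\label{alg}
\begin{algorithmic}
\STATE $V_i':=\VolumeQuery(B_i)$ for all $i\in[n]$; \ $V':=\sum_i V_i'$; \ $M:=0$
\STATE draw $i\in[n]$ with probability $V_i'/V'$, and let $x:=\SampleQuery(B_i)$
\FOR{$s:=1$ \textbf{to} $\lceil T\rceil$}
  \STATE draw $j$ uniformly from $[n]$
  \IF{$\PointQuery(x,B_j)$}
    \STATE $M:=M+1$, and draw a new pair $(i,x)$ as above
  \ENDIF
\ENDFOR
\STATE \textbf{return} $\tilde U:=TV'/(nM)$
\end{algorithmic}
\end{algorithm}

\subsection{The approximation guarantee}
\label{sec:guarantee}

The combined error of the oracles is measured by
\[
  \uc:=\frac{(1+\eeS)(1+\eeV)(1+n\eeP)}{(1-\eeV)(1-\eeP)}
  \qquad\text{and}\qquad \gamma:=\uc-1 .
\]
Our goal is the following theorem.

\begin{theorem}[Bringmann and Friedrich]
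\label{thm:main}
Let $0<\ee<1$ and $\eetil:=(\ee-\eeV)/(1+\eeV)$. Suppose that
$\ee>\eeV+2(1+\eeV)\sqrt{2\gamma n}$. Then \ApproxUnion{} with
\[
  T=\frac{24\ln(2)\,(1+\eetil)\,n}{\eetil^2-8\gamma n}
\]
satisfies $\Pr[(1-\ee)U\le\tilde U\le(1+\ee)U]\ge\frac34$.
\end{theorem}

For exact oracles we have $\gamma=0$ and $\eetil=\ee$, so the condition is void
and $T=\Oh(n/\ee^2)$. In Section~\ref{sec:analysis} we prove a bound that holds
for a general budget.

\begin{theorem}
\label{thm:general}
Let $0<\ee<1$ and $T>0$, and suppose that $\eta:=\ee-2\gamma-1/T$ is positive.
Then
\[
  \Pr\big[\,|\tilde U-U|>\ee U\,\big]\le\frac{(4+2\eta^2)\,n}{\eta^2\,T}.
\]
\end{theorem}

Theorem~\ref{thm:main} follows by substituting its parameters.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypothesis says that $\eetil>\sqrt{8\gamma n}$, so $T>0$ and
$0<\eetil\le\ee$. Put $u:=2\gamma+1/T$ and $\eta:=\eetil-u$. Since
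$24\ln2>16$,
\[
  T(\eetil^2-2\eetil u)\;\ge\;T(\eetil^2-8\gamma n)-2\eetil
  \;\ge\;(16+14\eetil)\,n .
\]
In particular $u<\eetil/2$, so $0<\eta<\eetil$. As
$\eta^2\ge\eetil^2-2\eetil u$, we get $\eta^2T\ge4(4+2\eta^2)n$. Now apply
Theorem~\ref{thm:general} with $\eetil$ in place of $\ee$.
\end{proof}

A different budget gives the FPRAS under weaker assumptions on the oracles.

\begin{cor}
\label{cor:errors}
Let $0<\ee<1$. If $\eeS,\eeV\le\ee/30$ and $\eeP\le\ee/(30n)$, then
\ApproxUnion{} with $T=72n/\ee^2$ satisfies
$\Pr[\,|\tilde U-U|\le\ee U\,]\ge\frac34$.
\end{cor}

\begin{proof}
With $z:=\ee/30$ we have $\uc\le(1-z)^{-5}\le(1-5z)^{-1}\le1+6z$. Thus
$\gamma\le\ee/5$. Also $1/T\le\ee/10$, so $\eta\ge\ee/2$, and
Theorem~\ref{thm:general} bounds the failure probability by
$(16/\ee^2+2)\,\ee^2/72\le\frac14$.
\end{proof}

\subsection{Analysis of the algorithm}
\label{sec:analysis}

For the analysis we let the loop run forever, and keep the name $M$ for the value
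of the counter after $N$ iterations. An iteration is called a \emph{step}, and the
steps that use one drawn pair $(i,x)$ form a \emph{trial}. Thus $M$ is the number
of trials completed in the first $N$ steps. A step is \emph{lucky} if $j=i$.
Since $x\in B_i'$, a lucky step always ends its trial. Define the indicator
variables
\[
  X_s:=[\text{step $s$ is lucky}],\qquad
  Y_r:=[\text{the last step of trial $r$ is lucky}].
\]
Counting the lucky steps among the first $N$, once by steps and once by trials,
gives
\begin{equation}
\label{eq:count}
  X_1+\dots+X_N\;=\;Y_1+\dots+Y_M .
\end{equation}

Let $\cov(x)$ be the number of indices $j$ with $x\in B_j'$, and let
$\mu:=\Ex[1/\cov(x)]>0$ for a pair $(i,x)$ drawn as in the algorithm.

\begin{lem}
\label{lem:coins}
The $X_s$ are independent with mean $1/n$, and the $Y_r$ are independent with
mean $\mu$. Moreover, $\operatorname{Cov}(X_s,Y_r)\ge0$ for all $s$ and $r$.
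\end{lem}

\begin{proof}
Whatever has happened before, a step draws $j=i$ with probability $1/n$. This
proves the claim on the $X_s$, and shows that every trial ends almost surely.
Each trial uses fresh randomness, so the $Y_r$ are independent. Given $(i,x)$, the
last index $j$ of a trial is uniform among the $\cov(x)$ indices with
$x\in B_j'$, and $i$ is one of them. Hence $\Ex[Y_r]=\mu$.

For the covariance, condition on the history $H$ up to the moment just before
step $s$ draws $j$. If trial $r$ is already over, then $H$ determines $Y_r$. If it
has not yet begun, then $Y_r$ is independent of $H$ and $X_s$. If it is the
current trial, then $X_s=1$ forces $Y_r=1$. In all three cases
$\Ex[Y_r\mid H,X_s=1]\ge\Ex[Y_r\mid H]$, and so
$\Ex[X_sY_r\mid H]\ge\frac1n\Ex[Y_r\mid H]$. Now average over $H$.
\end{proof}

The left side of~\eqref{eq:count} has mean $a:=N/n$. The next lemma says that
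$\mu M$ must therefore be close to $a$.

\begin{lem}
\label{lem:close}
For $0<\eta<1$,
\[
  \Pr\Big[\mu M\le\frac{a}{1+\eta}\Big]+\Pr\Big[\mu M\ge\frac{a}{1-\eta}\Big]
  \le\frac{4+2\eta^2}{\eta^2a}.
\]
\end{lem}

\begin{proof}
For a fixed integer $k\ge0$, let $D_k:=(X_1+\dots+X_N)-(Y_1+\dots+Y_k)$. By
Lemma~\ref{lem:coins},
\[
  \Ex[D_k]=a-k\mu\qquad\text{and}\qquad\Var[D_k]\le a+k\mu .
\]
By~\eqref{eq:count}, $M\le k$ implies $D_k\le0$, and $M\ge k$ implies $D_k\ge0$.
So, with $\varphi(b):=(a+b)/(a-b)^2$, Chebyshev's inequality gives
\[
  \Pr[M\le k]\le\varphi(k\mu)\ \text{ if }k\mu<a,\qquad
  \Pr[M\ge k]\le\varphi(k\mu)\ \text{ if }k\mu>a .
\]
Take $k=\lfloor\frac{a}{(1+\eta)\mu}\rfloor$ in the first bound and
$k=\lceil\frac{a}{(1-\eta)\mu}\rceil$ in the second. Since $\varphi$ increases on
$[0,a)$ and decreases on $(a,\infty)$, the two probabilities sum to at most
\[
  \varphi\Big(\frac a{1+\eta}\Big)+\varphi\Big(\frac a{1-\eta}\Big)
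  =\frac{(2+\eta)(1+\eta)+(2-\eta)(1-\eta)}{\eta^2a}
  =\frac{4+2\eta^2}{\eta^2a}.\qedhere
\]
\end{proof}

The accuracy of the oracles has played no role so far. It is needed only to
relate $\mu$ to $U$.

\begin{lem}
\label{lem:bias}
If $\gamma<1$, then $1-\gamma\le\mu V'/U\le1+\gamma$.
\end{lem}

\begin{proof}
Let $U':=\vol(\bigcup_iB_i')$. Then
\[
  \mu V'=\sum_{i=1}^n\int_{B_i'}\frac{V_i'f_i(x)}{\cov(x)}\,dx
  \qquad\text{and}\qquad
  U'=\sum_{i=1}^n\int_{B_i'}\frac{1}{\cov(x)}\,dx .
\]
The oracle guarantees give $|U'-U|\le\sum_i\eeP\vol(B_i)\le n\eeP U$ and, for
$x\in B_i'$,
\[
  \frac{(1-\eeV)(1-\eeS)}{1+\eeP}\le V_i'f_i(x)\le
  \frac{(1+\eeV)(1+\eeS)}{1-\eeP}.
\]
Hence $\mu V'/U\le\uc=1+\gamma$. For the lower bound, expanding $\uc$ shows that
$\eeV+\eeS+\eeP+n\eeP\le\gamma<1$, and therefore
\[
  \mu V'/U\ge(1-\eeV)(1-\eeS)(1-\eeP)(1-n\eeP)\ge1-\gamma .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
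The numbers $\eta$, $\gamma$ and $1/T$ all lie in $[0,1)$. Write
\[
  \frac{\tilde U}{U}=\frac{a}{\mu M}\cdot\frac{\mu V'}{U}\cdot\frac TN .
\]
By Lemma~\ref{lem:close} and $a\ge T/n$, the first factor lies in
$[1-\eta,1+\eta]$ except with probability at most $(4+2\eta^2)n/(\eta^2T)$. The
second lies in $[1-\gamma,1+\gamma]$ by Lemma~\ref{lem:bias}, and the third lies
in $[1-1/T,1]$. The product of three such numbers is at least
$1-\eta-\gamma-1/T\ge1-\ee$ and at most $1+\eta+2\gamma\le1+\ee$.
\end{proof}

\section{Discussion and open problems}
\label{sec:discussion}

We have derived the guarantee of \ApproxUnion{} from the
identity~\eqref{eq:count} and the variances of two binomial variables.
Table~\ref{tab} compares the resulting parameters with the original ones.

\begin{table}[t]
\centering
\begin{tabular}{lccc}
\hline
 & $\eeS$ and $\eeV$ & $\eeP$ & budget $T$\\
\hline
Lemma~3 of~\citep{BF10} & $\ee^2/(47n)$ & $\ee^2/(47n^2)$ & $<2365\,n/\ee^2$\\
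Corollary~\ref{cor:errors} & $\ee/30$ & $\ee/(30n)$ & $72\,n/\ee^2$\\
\hline
\end{tabular}
\caption{Oracle errors and budgets for which \ApproxUnion{} returns an
$\ee$-approximation with probability at least $3/4$.}
\label{tab}
\end{table}

No algorithm can avoid the factor $n$ in the bound on $\eeP$, as a sunflower like
the one in~\citep{BBBCCS26} shows. Take disjoint sets $A,E_1,\dots,E_n$ with
$\vol(A)=1-\eeP/2$ and $\vol(E_i)=\eeP/2$. Exact oracles for the bodies
$A\cup E_i$ are also admissible oracles for $n$ copies of $A\cup E_1$. The two
unions have volumes $1+(n-1)\eeP/2$ and $1$, so no value is an
$\ee$-approximation of both once $(n-1)\eeP>4\ee/(1-\ee)$.

The failure probability drops to any $\delta>0$ if one takes the median of
$\Oh(\log(1/\delta))$ runs. For a single run, Chebyshev's inequality is wasteful.
It would be interesting to know whether~\eqref{eq:count} also leads to the
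smallest budget $T$ that achieves a given $\ee$ and $\delta$ on all inputs.

\end{document}
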